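# A short elementary proof of the classification of projective bases of division algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff, Haile and Natapov determined, in three papers, the finite groups $G$ for which some twisted group algebra $k^\alpha G$ is a division algebra with centre $k$. We prove both directions of this classification, over arbitrary fields, from textbook group theory and Galois theory. The three families in the classification form a single family, which one argument derives and one construction realizes.

## 1. Introduction

A finite group $G$ is a *projective basis* of a $k$-algebra $D$ if $D$ has a basis $(v_g)_{g\in G}$ with $v_1=1$ and $v_gv_h\in k^\times v_{gh}$. Equivalently, $D\cong k^\alpha G$ for some $\alpha\in H^2(G,k^\times)$.

Let $\Lambda$ be the following list of $p$-groups, in which $A$ is an abelian $p$-group.

1. $A\times A$.
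2. $\langle \pi,\sigma\mid \pi^{p^n}=\sigma^{p^n}=1,\ \sigma\pi\sigma^{-1}=\pi^{1+p^s}\rangle\times A\times A$, where $1\le s<n$, $p^s\ne2$ and $\exp A\mid p^s$.
3. $\langle\pi,\sigma,\tau\mid \pi^{2^{n+1}}=\sigma^{2^n}=\tau^2=1,\ \sigma\tau=\tau\sigma,\ \sigma\pi\sigma^{-1}=\pi^3,\ \tau\pi\tau^{-1}=\pi^{-1}\rangle\times A\times A$, where $n\ge1$ and $\exp A\mid2$.

For positive integers $q\mid N$ with the same prime divisors, put
$$U(q,N)=\{u\in(\mathbb Z/qN)^\times: u\equiv1 \bmod q\},\qquad M(q,N)=C_N\rtimes U(q,N),$$
where $u$ acts on the cyclic group $C_N$ as the $u$-th power map. The elements of $U(q,N)$ are the $N$ residues $1+qt$ with $t\in\mathbb Z/N$.

**Theorem 1.** *For a finite group $G$ the following are equivalent.*

* **(a)** *$G$ is a projective basis of a $k$-central division algebra, for some field $k$.*
* **(b)** *$G$ is nilpotent and all its Sylow subgroups are in $\Lambda$.*
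* **(c)** *$G\cong M(q,N)\times A\times A$, with $q,N$ as above and $A$ abelian of exponent dividing $q$.*

### Previous work

The equivalence (a)⇔(b) is the main theorem of Natapov [N, Theorem 3]. As set out there, its proof has three parts.

* Aljadeff and Haile [AH, Theorems 1 and 2] showed that (a) forces $G$ to be nilpotent with cyclic commutator subgroup.
* Aljadeff, Haile and Natapov [AHN, Corollary 3] showed that the Sylow subgroups lie in $\Lambda$.
* Natapov [N, §2] proved the converse in four stages. He gives one construction for each nonabelian family, adds the abelian factors by induction, and combines the primes by scalar extension and tensor products.

I know of no later simplification. The paper [AHN2] builds on [AHN]. The related nilpotency argument in [AHK, §2] uses Amitsur's classification of the finite subgroups of division rings, followed by a case analysis.

### What is new

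The contribution is a short, complete proof of (a)⇔(b), organized around the description (c). It uses no result of the papers above.

* **Existence** (§3) is a single construction, covering all families and all primes at once. It needs no irreducibility criterion for binomials, and no theorem on tensor products or scalar extensions of division algebras.
* **Nilpotency** (§4) comes from the observation that homogeneous elements of prime order are scalars. Amitsur's classification is not needed.
* **The list** (§5) is read off from the centralizer of one element. Families 2 and 3 are obtained together, without cohomology or factorization of algebras.

As a supplement, §6 gives a short proof of the other result of [N], the rigidity theorem, and extends it beyond $p$-groups.

Several ideas are borrowed. Studying the group of homogeneous elements through Schur's theorem and its Galois action on subfields goes back to Aljadeff–Sonn [AS] and to [AH]. Excluding quaternions by a cube root of unity also appears in [AHK, §2]. The construction in §3 is a uniform polynomial version of the skew Laurent series construction in [N].

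### Standard facts used

Besides the irreducibility of cyclotomic polynomials and the structure of $(\mathbb Z/p^m)^\times$, we use four textbook facts.

* **(T1)** (Schur.) If the centre of a group $\Gamma$ has finite index $n$, then $\Gamma'$ is finite, of exponent dividing $n$ [R, 10.1.4].
* **(T2)** A finite $p$-group with only one subgroup of order $p$ is cyclic or generalized quaternion [R, 5.3.6].
* **(T3)** If a finite group $F$ has an abelian Sylow $p$-subgroup $P$, then $F'\cap Z(F)$ has no element of order $p$. Indeed, the transfer $F\to P$ kills $F'$ and sends $x\in P\cap Z(F)$ to $x^{[F:P]}$.
* **(T4)** (Artin.) If a finite group $W$ acts faithfully on a field $L$, then $[L:L^W]=|W|$.

We write $[x,y]=xyx^{-1}y^{-1}$.

## 2. The three families are one: (b)⇔(c)

By the Chinese remainder theorem, $M(q,N)=\prod_p M(q_p,N_p)$, where $q_p$ and $N_p$ are the $p$-parts of $q$ and $N$. So it suffices to compare the two lists when $q=p^s>1$ and $N$ is a power of $p$.

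* If $N=q$, then $M(q,N)=C_q\times C_q$. This gives the nontrivial groups of family 1.
* If $N>q>2$, then $U(q,N)$ is cyclic of order $N$, generated by $1+q$. This gives family 2.
* If $q=2$ and $N=2^{n+1}>2$, then $U(q,N)=(\mathbb Z/2^{n+2})^\times=\langle3\rangle\times\langle-1\rangle\cong C_{2^n}\times C_2$. This gives family 3. ∎

## 3. The construction: (c)⇒(a)

Let $z\in\mathbb C$ be a primitive $N$-th root of unity and put $\xi=z^{N/q}$. Write $A=\mu_{n_1}\times\dots\times\mu_{n_r}$, where $\mu_{n_i}\subseteq\langle\xi\rangle$ has order $n_i$. Let
$$L=\mathbb Q(z)(\pi,x_1,\dots,x_r)$$
be a rational function field. Let the abelian group $W=U(q,N)\times A$ act on $L$ as follows: the element $(u,a)$, with $u=1+qt$, sends
$$z\mapsto z^u,\qquad \pi\mapsto z^t\pi,\qquad x_i\mapsto a_ix_i .$$
This is an action because $\xi$ is fixed and $uu'=1+q(t+ut')$. It is faithful, and it fixes the subfield
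$$K=\mathbb Q(\xi)(\pi^q/z,\ x_1^{n_1},\dots,x_r^{n_r}).$$

We have $L=K(\pi,x_1,\dots,x_r)$ and $\pi^N=(\pi^q/z)^{N/q}\xi\in K$. So the $|W|$ monomials $\pi^lx^e$, with $0\le l<N$ and $0\le e_i<n_i$, span $L$ over $K$. By (T4) they are a basis, and $K=L^W$.

Write $W=\langle w_1\rangle\times\dots\times\langle w_m\rangle$, with $w_j$ of order $d_j$. Form the skew polynomial ring
$$R=L[y_1,\dots,y_m],\qquad y_iy_j=y_jy_i,\qquad y_j f=w_j(f)\,y_j\quad(f\in L).$$
Comparing leading terms shows that $R$ is a domain.

An element $\sum f_by^b$ commutes with $L$ exactly when $d_j\mid b_j$ for all $j$ in each nonzero term. It commutes with all the $y_j$ exactly when all $f_b\in K$. So the centre of $R$ is $K[y_1^{d_1},\dots,y_m^{d_m}]$, and $R$ is free over its centre with basis
$$\pi^lx^ey^b\qquad(0\le l<N,\quad 0\le e_i<n_i,\quad 0\le b_j<d_j).\tag{1}$$

Invert the nonzero central elements. The result $D$ is a domain with basis (1) over its centre $k=K(y_1^{d_1},\dots,y_m^{d_m})$. Being finite-dimensional, it is a division algebra.

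In $D^\times/k^\times$ we have $\pi^N=x_i^{n_i}=y_j^{d_j}=1$. There the $x_i$ commute with all the generators, and the $y_j$ commute with each other. Since $z=\pi^q$ in this quotient, we also have $y_j\pi y_j^{-1}=\pi^u$ when $w_j=(u,a)$.

These are the defining relations of $(C_N\rtimes W)\times A\cong G$. The resulting homomorphism $G\to D^\times/k^\times$ sends the normal forms of the elements of $G$ to the basis (1). So $G$ is a projective basis of $D$. ∎

## 4. Nilpotency

In §§4–5, let $D$ be any $k$-central division algebra with a projective basis $(v_g)_{g\in G}$. Let
$$\Gamma=\bigcup_{g\in G}k^\times v_g$$
be the group of nonzero homogeneous elements. Since $\Gamma$ spans $D$, an element of $D$ commuting with $\Gamma$ lies in $k$. Thus $Z(\Gamma)=k^\times$ and $\Gamma/k^\times=G$. We write $C(\cdot)$ for centralizers in $\Gamma$, and use bars for images in $G$. Note that

$$\text{elements of }\Gamma\text{ that are distinct modulo }k^\times\text{ are linearly independent over }k.\tag{2}$$

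**Lemma 2.**

* **(i)** *Every element of prime order in $\Gamma$ lies in $k^\times$.*
* **(ii)** *If a prime $p$ divides $|G|$, then $k^\times$ has an element of order $p$.*
* **(iii)** *If $X\supseteq k^\times$ is an abelian normal subgroup of $\Gamma$, then $[\Gamma:C(X)]=[X:k^\times]$ and $Z(C(X))=X$.*

*Proof.* (i) If $x$ has prime order $p$, then $1+x+\dots+x^{p-1}=0$, since $D$ has no zero divisors. By (2), two of these powers agree modulo $k^\times$. So $x\in k^\times$.

(ii) Choose $x\in\Gamma\setminus k^\times$ with $x^p\in k^\times$. Its finitely many distinct conjugates lie outside $k^\times$, and their sum is central, so lies in $k$. By (2), two of them have the form $y$ and $\lambda y$ with $1\ne\lambda\in k^\times$. Both have $p$-th power $x^p$, so $\lambda^p=1$.

(iii) The $k$-span of $X$ is a field of degree $[X:k^\times]$ over $k$. The group $\Gamma/C(X)$ acts faithfully on it by conjugation, with fixed field $k$. So (T4) gives the index formula.

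The group $Z(C(X))$ is also abelian and normal. It contains $X$ and has the same centralizer as $X$. The index formula, applied to both groups, shows that they are equal. ∎

**Proposition 3.** *$\Gamma'$ is a finite cyclic group, and $G$ is nilpotent.*

*Proof.* The group $F=\Gamma'$ is finite by (T1). By Lemma 2(i), it has at most one subgroup of each prime order, and that subgroup is central. By (T2), its Sylow subgroups are cyclic, except that a Sylow $2$-subgroup $Q$ might be generalized quaternion. By (T3), $p\nmid|F'|$ whenever the Sylow $p$-subgroups are cyclic. So if $Q$ is cyclic, then $F$ is abelian, and hence cyclic.

Suppose that $Q$ is generalized quaternion. Then $F'$ is a normal $2$-subgroup, so $F'\subseteq Q$. Thus $Q$ is the unique Sylow $2$-subgroup of $F$, and it is normal in $\Gamma$.

A cyclic group has an abelian automorphism group, so every cyclic normal subgroup of $\Gamma$ is centralized by $\Gamma'\supseteq Q$. Hence no cyclic subgroup of index $2$ in $Q$ is normal in $\Gamma$. If $|Q|>8$, there would be exactly one such subgroup, and it would be normal. So $|Q|=8$, and $\Gamma$ permutes the three subgroups of order $4$ without a fixed point, hence transitively.

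Thus $3$ divides $|G|$, and by Lemma 2(ii) there is $\omega\in k^\times$ of order $3$. The involution of $Q$ is $-1$, so $Q$ has generators with $i^2=j^2=-1$ and $ij=-ji$. The element $i+\omega j+\omega^2ij$ is nonzero by (2), but its square is $-(1+\omega^2+\omega^4)=0$. This contradiction shows that $\Gamma'$ is cyclic.

Finally, let $Y$ be a nontrivial $p$-subgroup of $\Gamma'$. Each element of $\Gamma$ acts on $Y$ as a power map, with exponent $\equiv1\bmod p$ by Lemma 2(i). So $[\Gamma,Y]\subseteq Y^p$. Hence the lower central series of $\Gamma$ reaches $1$. ∎

**Reduction to $p$-groups.** Write $G=P\times P^*$, with $P$ a Sylow subgroup. If $x,y\in\Gamma$ lie over $P$ and $P^*$ respectively, then $[x,y]$ is a scalar. So $[x,y]^{|P|}=[x^{|P|},y]=1$, and likewise $[x,y]^{|P^*|}=1$. Thus $x$ and $y$ commute.

The centre of the division algebra $\bigoplus_{g\in P}kv_g$ therefore commutes with all of $\Gamma$, and so equals $k$. Hence it remains to prove (a)⇒(b) for $p$-groups.

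## 5. The structure of the $p$-groups

We recall a standard lemma, with its proof.

**Lemma 4.** *Let $Y$ be a finite abelian group and $\mu$ a finite cyclic group. Let $\beta:Y\times Y\to\mu$ be an alternating bimultiplicative form that is nondegenerate on a subgroup $B$. Then $Y=B\times B^\perp$, and $B\cong A\times A$ with $\exp A$ dividing $|\mu|$.*

*Proof.* The map $Y\to\operatorname{Hom}(B,\mu)$, $y\mapsto\beta(y,\cdot)$, has kernel $B^\perp$ and is injective on $B$. Since $|\operatorname{Hom}(B,\mu)|\le|B|$, it restricts to an isomorphism on $B$. This gives the splitting and the bound on the exponent.

Take $a\in B$ of maximal order $e$. Then $\beta(a,b)$ has order $e$ for some $b\in B$. The form is nondegenerate on $\langle a,b\rangle\cong C_e\times C_e$. Split this subgroup off from $B$ and use induction. ∎

Now let $G$ be a $p$-group. By (T1) and Proposition 3, $\Gamma'$ is a cyclic $p$-group.

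If $G$ is abelian, the commutator is a nondegenerate alternating form $G\times G\to\Gamma'\subseteq k^\times$. So $G\cong A\times A$ by Lemma 4.

Assume that $G$ is nonabelian, and put
$$N=|\Gamma'|,\qquad \mu=\Gamma'\cap k^\times,\qquad q=|\mu|,\qquad C=C(\Gamma').$$
Then $q<N$, and $q>1$ by Lemma 2(i). We show that $G\cong M(q,N)\times A\times A$ with $\exp A\mid q$.

### Step 1. The element $\sigma$

Lemma 2(iii), applied to $k^\times\Gamma'$, gives $[\Gamma:C]=N/q$ and $Z(C)=k^\times\Gamma'$. The group $\Gamma/C$ acts faithfully on $\Gamma'$ by power maps that fix $\mu$. Comparing orders identifies $\Gamma/C$ with the group of all residues modulo $N$ that are $\equiv1\bmod q$.

Choose $\sigma\in\Gamma$ acting as the power $1+q$, and put $S=C(\sigma)$. Then $[\sigma,w]=w^q$ for $w\in\Gamma'$, so $S\cap\Gamma'=\mu$.

An element commuting with $C$ commutes with $\Gamma'\subseteq C$, so it lies in $Z(C)=k^\times\Gamma'$. Therefore

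$$\text{an element of }\Gamma\text{ commuting with both }C\text{ and }\sigma\text{ lies in }k^\times.\tag{3}$$

Since $\Gamma'$ is central in $C$, the map $c\mapsto[g,c]$ is a homomorphism $C\to\Gamma'$ for every $g\in\Gamma$. Conjugation by $\sigma$ changes elements of $C$ only by factors in $\Gamma'$, so it fixes their commutators. Hence $C'\subseteq S\cap\Gamma'=\mu$, and $c^q$ commutes with $C$ for every $c\in C$.

Moreover, $[\sigma,c^q]=[\sigma,c]^q=[\sigma,[\sigma,c]]$. So $c^q[\sigma,c]^{-1}$ commutes with both $C$ and $\sigma$, and (3) gives
$$c^q\equiv[\sigma,c]\pmod{k^\times}\qquad\text{for all }c\in C.\tag{4}$$

### Step 2. There is $\pi\in C$ such that $[\sigma,\pi]$ generates $\Gamma'$

Let $\Phi$ be the subgroup of index $p$ in $\Gamma'$. Suppose that $[\sigma,c]\in\Phi$ for all $c\in C$. Since $[\Phi:\mu]=N/(pq)$, relation (4) gives $c^{N/p}\in k^\times$. So $[g,c]^{N/p}=1$, that is, $[g,c]\in\Phi$, for all $g\in\Gamma$ and $c\in C$.

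Thus $C/\Phi$ is central in the nonabelian group $\Gamma/\Phi$, so $\Gamma/C$ is not cyclic. By Step 1, this forces $q=2$ and $N\ge8$. Then $\Gamma=\langle C,\sigma,\tau\rangle$, where $\sigma$ acts on $\Gamma'$ by cubing and $\tau$ by inversion. As $\Gamma/\Phi$ is nonabelian, $[\sigma,\tau]\notin\Phi$.

Since $3^{N/4}\equiv1+N\pmod{2N}$, for every $g\in\Gamma$ we have
$$[\sigma^{N/4},g]=[\sigma,g]^{1+3+\dots+3^{N/4-1}}=[\sigma,g]^{N/2}.$$
So $\sigma^{N/4}$ commutes with $C$ and $\sigma$, but not with $\tau$. This contradicts (3).

### Step 3. The splitting

Take $\pi$ as in Step 2, and put $z=[\sigma,\pi]$ and $X=k^\times\langle\pi\rangle$. By (4), $z\in k^\times\pi^q$. So the abelian group $X$ contains $\Gamma'$, and is therefore normal.

We have $\pi^N\in k^\times z^{N/q}=k^\times$ and $[\sigma,\pi^j]=z^j$. It follows that $\bar\pi$ has order $N$ and that $X\cap S=k^\times$. All conjugates of $\sigma$ lie in $\Gamma'\sigma$, so $[\Gamma:S]\le N$. Hence $\Gamma=XS$ and
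$$G=\langle\bar\pi\rangle\rtimes\bar S.$$

Since $S'\subseteq S\cap\Gamma'=\mu$, the group $\bar S$ is abelian, and the commutator is an alternating form $\bar S\times\bar S\to\mu$.

Put $B=S\cap C(X)$, so that $C(X)=XB$. An element of $B$ commuting with $B$ lies in $Z(C(X))=X$ by Lemma 2(iii), and hence in $X\cap S=k^\times$. So the form is nondegenerate on $\bar B$.

By Lemma 4, $\bar S=T\times\bar B$ with $T=\bar B^\perp$, and $\bar B\cong A\times A$ with $\exp A\mid q$. Since $B$ commutes with $\pi$,
$$G\cong(\langle\bar\pi\rangle\rtimes T)\times A\times A.$$
Here $T\cong S/B\cong\Gamma/C(X)$ has order $N$, again by Lemma 2(iii).

### Step 4. Identifying $T$

For $g\in S$ write $g\pi g^{-1}=z^{t(g)}\pi$ with $t(g)\in\mathbb Z/N$, and put $u(g)=1+q\,t(g)\in U(q,N)$.

As $z\in k^\times\pi^q$, we have $gzg^{-1}=z^{u(g)}$. Hence $t(gh)=t(g)+u(g)t(h)$, which says that $u(gh)=u(g)u(h)$.

The kernel of $u$ is $B$. Comparing orders, $u$ induces an isomorphism $T\cong U(q,N)$. Finally, $\bar g\bar\pi\bar g^{-1}=\bar\pi^{u(g)}$, so $\langle\bar\pi\rangle\rtimes T\cong M(q,N)$.

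By §2, $G\in\Lambda$. This proves (a)⇒(b) and completes the proof of Theorem 1. ∎

## 6. Supplement: rigidity

This section is not needed for Theorem 1. For $p$-groups, the following statement gives [N, Theorem 6]. As in [N], which uses Tignol–Wadsworth [TW], the idea is to recover the group from a valuation.

**Theorem 5.** *Let $G$ satisfy (c), and suppose that its Sylow $2$-subgroup is not in family 3 with $n=1$. Then every projective basis $H$ of the $k$-algebra $D$ of §3 is isomorphic to $G$.*

*Proof.* For a nonzero skew polynomial in $\pi,x_i,y_j$ over $\mathbb Q(z)$, let $\deg$ be its lexicographically largest exponent vector. Every element of $D^\times$ is such a polynomial divided by a central one. So $\deg$ extends to a homomorphism $D^\times\to\mathbb Z^{1+r+m}$. With $\deg0=-\infty$, it satisfies $\deg(a+b)\le\max(\deg a,\deg b)$. The description of $k$ in §3 gives
$$V:=\deg D^\times/\deg k^\times\cong C_q\times A\times W\cong G/G'.$$

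Let $(v_h)_{h\in H}$ be a projective basis, and put
$$E(a)=|H|^{-1}\sum_{h\in H}v_hav_h^{-1}.$$
Then $E(a)\in k$ and $\deg E(a)\le\deg a$. For $h\ne1$, the scalar $E(v_h)$ is a combination of basis elements other than $1$, so it is zero.

Thus, if $a=\sum a_hv_h\ne0$, then $a_h=E(av_h^{-1})$. So $\deg(a_hv_h)\le\deg a$ for all $h$, and equality must hold for some $h$. Hence $h\mapsto\deg v_h$ maps $H$ onto $V\cong G/G'$.

Both $G$ and $H$ are nilpotent of order $\dim_kD$. Let $P$ and $P_1$ be their respective Sylow $p$-subgroups. Then $|P_1|=|P|$, and $P_1/P_1'$ maps onto $P/P'$. If $P$ is abelian, this gives $P_1\cong P$.

Otherwise $P=M(q_p,N_p)\times A_p\times A_p$ with $N_p>q_p$. Then $|P'|=N_p/q_p$. The exponent of $P/P'$ is $N_p$ if $q_p>2$, and $N_p/2$ if $q_p=2$. By hypothesis this exponent exceeds $q_p$.

The field $k$ is purely transcendental over $\mathbb Q(\xi)$, so it has exactly $q_p$ roots of unity of $p$-power order. By §4, $P_1$ is a projective basis of a $k$-central division algebra, and we apply §5 to it. If $P_1$ were abelian, its exponent would divide $q_p$ by Lemma 4, which is impossible.

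So the corresponding cyclic $p$-group $\Gamma'$ is not contained in $k$. In the field $k[\Gamma']$, the groups of $p$-power roots of unity form a chain, so $|\Gamma'\cap k^\times|=q_p$. Hence
$$P_1\cong M(q_p,N_1)\times A_1\times A_1,\qquad N_1>q_p,\quad \exp A_1\mid q_p.$$

The surjection $P_1/P_1'\to P/P'$ gives $N_1\ge N_p$ by comparing exponents, and $N_1\le N_p$ by comparing orders. So it is an isomorphism. Cancellation for finite abelian groups gives $A_1\cong A_p$, and therefore $P_1\cong P$. ∎
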